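\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\bf Proof:}\quad}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\me}{\mathsf{e}}

\begin{document}

\title{Asymptotic enumeration of labelled graphs by crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the asymptotic number of labelled graphs with $n$ vertices and
crossing number $k$, for each fixed $k$, in the plane and on every orientable
surface. It is $(\lambda n)^k/k!$ times the number of graphs embeddable in the
surface, where $\lambda$ does not depend on the surface. In the plane the
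formula holds for all $k=o(n)$, with $\lambda+o(1)$ in place of $\lambda$.
To reach this range we prove exponential concentration for neighbourhood counts
in random planar graphs.
\end{abstract}

\section{Introduction}

The genus and the crossing number are the two classical measures of
nonplanarity. Counting the graphs with a prescribed value of such a parameter is
an old problem; see the list in \cite[Ch.~10]{HP}. Planar graphs were counted by
Gim\'enez and Noy~\cite{GN}, following the 2-connected case~\cite{BGW}.
McDiarmid~\cite{McD} showed that the growth constant is the same on every
surface, and the asymptotic formula for each fixed genus is due to Bender and
Gao~\cite{BG} and to Chapuy, Fusy, Gim\'enez, Mohar and Noy~\cite{CFGMN}.
Graphs of crossing number one have been characterized structurally~\cite{SARL},
but we know of no asymptotic formula for any positive crossing number.

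Rough bounds are easy. Turning $k$ crossings into vertices gives an upper bound,
and attaching $k$ copies of $K_5$ to a planar graph gives a lower bound. The two
differ by a factor exponential in $k$. The difficulty is that a planar graph
with $k$ marked vertices of degree four need not describe an optimal drawing,
and that one graph may have many optimal drawings. We show that, for most
graphs, both effects are decided in a bounded neighbourhood of each crossing.

\begin{defn}[Crossing Numbers]
Graphs are simple and labelled unless we say otherwise, and $S_g$ is the
orientable surface of genus $g$.
\begin{itemize}
\item The {\em crossing number} of $G$ on $S_g$ is the least number of crossings
in a drawing of $G$ on $S_g$.
\item $\Cr_g(n,k)$ is the number of graphs on $n$ vertices whose crossing number
on $S_g$ is $k$.
\item $G_g(n)=\Cr_g(n,0)$ is the number of graphs embeddable in $S_g$.
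\end{itemize}
\end{defn}

By \cite{GN,BG,CFGMN} there are constants $\alpha_g>0$ and
$\gamma=1/\rho\doteq27.2269$ with
\begin{equation}\label{Gg}
G_g(n)\sim\alpha_g\,n^{5g/2-7/2}\gamma^n n!.
\end{equation}
The constant $\lambda>0$ in the next two theorems is defined by (\ref{lambda}).

\begin{thm}[Fixed Crossing Number]\label{T:fixed}
For fixed $g\ge0$ and $k\ge0$,
$$
\Cr_g(n,k)\sim\frac{(\lambda n)^k}{k!}\,G_g(n)
\sim\frac{\alpha_g\lambda^k}{k!}\,n^{5g/2+k-7/2}\gamma^n n!.
$$
Almost all of these graphs have genus $g+k$.
\end{thm}

\begin{thm}[Growing Crossing Number]\label{T:grow}
For every $\eps\in(0,\lambda)$ there is a $\delta>0$ such that, for all large
$n$ and all $1\le k\le\delta n$,
$$
\frac{((\lambda-\eps)n)^k}{k!}\le\frac{\Cr_0(n,k)}{G_0(n)}
\le\frac{((\lambda+\eps)n)^k}{k!}.
$$
\end{thm}

\begin{defn}[Patterns and Balls]~
\begin{itemize}
\item A {\em pattern} $J$ is a finite connected graph with a prescribed degree
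at each vertex. An {\em occurrence} of $J$ in $H$ is a vertex set that induces a
copy of $J$ and whose vertices have the prescribed degrees in $H$. The number of
occurrences is $\#_J(H)$.
\item The {\em $R$-ball} of $v$ is the subgraph induced by the vertices within
distance $R$ of $v$. Its {\em type} records this rooted graph and the degrees of
its vertices in $H$.
\end{itemize}
\end{defn}

The number of vertices with a given type of ball is a constant multiple of some
$\#_J$. No vertex of any graph lies in more than a constant number $K_J$ of
occurrences of $J$. Thus adding or deleting an edge changes $\#_J$ by at most
$2K_J$.

\begin{thm}[Concentration]\label{T:conc}
For each pattern $J$ there is a constant $\mu_J$ with the following property.
For every $\eps>0$ there is a $c>0$ such that, for large $n$, at most
$e^{-cn}G_0(n)$ planar graphs $H$ on $n$ vertices satisfy
$|\#_J(H)-\mu_Jn|>\eps n$.
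\end{thm}

\noindent{\bf Remark (The Local Limit).}
Stufler~\cite{Stu} proved that a uniform connected planar graph, rooted at a
uniform vertex, converges in distribution in the local topology to an infinite,
locally finite, rooted planar graph $(U,o)$. The same follows for all planar
graphs, since the largest component misses $O(1)$ vertices on
average~\cite{McD}. So the densities of ball types given by
Theorem~\ref{T:conc} are their probabilities at $o$. Stufler also proved that
these densities converge in probability, but Theorem~\ref{T:grow} needs the
exponential rate. Such rates were known for pendant subgraphs~\cite{MSW,GN}.

\smallskip\noindent{\bf Remark (Handles and Crossings).}
By (\ref{Gg}) and Theorem~\ref{T:fixed}, a handle contributes a factor of order
$n^{5/2}$ and a crossing one of order $n$. Hence graphs of plane crossing number
$k$ form a fraction of order $n^{-3k/2}$ of the graphs of genus $k$.

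\medskip
The sections have the following contents.
\begin{description}
\item[Section~\ref{S:plan}:] We write $\Cr_g(n,k)$ as a weighted count of
embeddable graphs with marked vertices, and show when the weight factors.
\item[Section~\ref{S:tools}:] We prove that concentration is preserved by sums
and by substitution.
\item[Sections~\ref{S:cores} and \ref{S:all}:] We prove Theorem~\ref{T:conc},
starting from 3-connected graphs, and deduce what is needed on $S_g$.
\item[Section~\ref{S:U}:] We find cycles around the root of $U$ and define
$\lambda$.
\item[Section~\ref{S:proof}:] We prove Theorems~\ref{T:fixed} and~\ref{T:grow}.
\item[Section~\ref{S:rem}:] We bound $\lambda$ and say what remains open.
\end{description}

\section{Enumerating Planarizations}\label{S:plan}

Fix $g$; crossing numbers refer to $S_g$. We often use the fact that genus is
additive over components~\cite{BHKY}.

\begin{defn}[Sites and Planarizations]~
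\begin{itemize}
\item A {\em site} $s$ of $H$ is a vertex $v$ of degree four with a splitting of
its edges into two pairs, say $\{va,vc\}$ and $\{vb,vd\}$. The {\em lift} $H_s$
is obtained by deleting $v$ and adding edges $ac$ and $bd$. It may have parallel
edges.
\item For nonadjacent edges $e,f$ of $G$, the graph $G^{ef}$ is obtained by
deleting $e$ and $f$ and joining a new vertex to their four ends.
\item Let $X$ be a set of $k$ sites at distinct vertices. Call these vertices
{\em extra} and the others {\em real}. Following the pairs through the extra
vertices splits the edges of $H$ into trails. Suppose that each trail joins two
distinct real vertices and that no two trails have the same ends. Then the
trails are the edges of a graph $H_X$ on the real vertices. If also $H$ embeds
in $S_g$, we call $(H,X)$ a {\em $k$-planarization} of $H_X$.
\end{itemize}
\end{defn}

A $k$-planarization gives a drawing with at most $k$ crossings. In an optimal
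drawing no edge crosses itself and no two edges meet twice, counting common
ends, so replacing the crossings by vertices gives a simple graph. Hence the
crossing number of $G$ is the least $k$ for which $G$ has a $k$-planarization.
For this $k$, let $m(G)$ be the number of $k$-planarizations up to renaming the
extra vertices. The $k!$ namings of each are distinct, because an extra vertex
is identified by its position on a trail.

Put $c(H,X)=1/m(H_X)$ if $H_X$ is defined and has crossing number $|X|$, and
$c(H,X)=0$ otherwise. With $N=n+k$ we obtain
\begin{equation}\label{count}
\Cr_g(n,k)=\frac{n!}{N!}\sum_H\sum_X c(H,X),
\end{equation}
where $H$ runs over the graphs on $N$ vertices embeddable in $S_g$ and $X$ over
the sets of $k$ sites at distinct vertices. Indeed, the double sum counts every
graph in $\Cr_g(n,k)$ exactly $\binom Nk k!$ times.

\begin{defn}[Clean Vertices]\label{D:clean}
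Fix $R$ and let $B$ be the $R$-ball of $v$. We call $v$ {\em clean} if $B$ is
planar and its vertex set has a partition into $I$, the vertices of a cycle $C$,
and a nonempty set $O$, such that
\begin{itemize}
\item[(a)] $I$ contains $v$ and its neighbours, and no edge joins $I$ to $O$;
\item[(b)] $O$ induces a connected graph and contains every vertex of $B$ that
has a neighbour outside $B$;
\item[(c)] for each site $s$ at $v$, if $B_s$ is nonplanar then so is its
subgraph induced by $I-v$.
\end{itemize}
Let $s$ be a site at a clean vertex. If $B_s$ is simple and nonplanar, let
$m(s)$ be the number of pairs $\{e,f\}$ for which $(B_s)^{ef}$ is planar, and
put $w(s)=1/m(s)$. Otherwise put $w(s)=0$.
\end{defn}

Here $m(s)\ge1$ because $B$ is planar. If $(B_s)^{ef}$ is planar, then $e$ and
$f$ both lie in every Kuratowski subgraph of $B_s$, so by (c) their ends are in
$I$. Cleanness and the weights $w(s)$ depend only on the type of the ball.

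The next lemma is a form of the classical planarity criterion by bridges of a
cycle (see~\cite{MT}).

\begin{lemma}[Replacement]\label{L:replace}
Let $v$ be clean in $H$, and suppose that $H-V(B)$ has the same genus as $H$.
Obtain $H'$ by deleting $v$, changing edges with both ends in $I$, and possibly
adding a vertex whose neighbours are in $I$. If the changed ball $B'$ is planar,
then the genus of $H'$ is at most that of $H$.
\end{lemma}

\proof
We may assume that $H$ is connected. Embed it in $S_h$, where $h$ is its genus.
The graph $\Omega=H-I-V(C)$ is connected by (b). It contains $H-V(B)$, so it has
genus $h$. Cut the surface along $C$ and cap the holes. Then $\Omega$ survives
in one of the resulting surfaces, which must have genus $h$. Hence $C$ bounds a
disk that misses $\Omega$. Erase $I$ and the chords of $C$. The edges from
$\Omega$ to $C$ enter a slightly larger disk $D$ in the cyclic order of their
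ends on $C$.

In $B'$, contract $O$ to a vertex $\omega$, suppress parallel edges, and draw
the result on the sphere. By (a) and (b), the neighbours of $\omega$ are exactly
the neighbours of $\Omega$ on $C$. As $\omega$ lies on one side of $C$, its
edges also occur in the cyclic order of their ends on $C$. Remove a small disk
around $\omega$, replace each edge at $\omega$ by as many parallel strands as
are needed, and paste what remains in place of $D$. This embeds $H'$ in $S_h$.
\qed

\begin{lemma}[Product Formula]\label{L:product}
Let $H$ embed in $S_g$ and let $X$ be a set of $k$ sites at distinct vertices.
Let $Y\subseteq X$ consist of sites at clean vertices whose balls are pairwise
disjoint and contain no other extra vertex. Suppose that deleting these balls
and any $2k$ or fewer further vertices from $H$ leaves a graph of genus $g$.
Then
$$
c(H,X)\le\prod_{s\in Y}w(s).
$$
If $Y=X$, then equality holds, and $H_X$ has genus $g+k$ when the product is
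nonzero.
\end{lemma}

Note that the hypothesis on deletions is automatic when $g=0$.

\medskip\proof
For the inequality we may assume that $G=H_X$ has crossing number $k$. Let
$s\in Y$ have ball $B$. Then $B_s$ is a subgraph of $G$ and so is simple. If
$B_s$ were planar, Lemma~\ref{L:replace} would make $(H_s,X-s)$ a
$(k-1)$-planarization of $G$. So $w(s)=1/m(s)$.

For each $s\in Y$ choose one of its $m(s)$ pairs $\{e,f\}$ and replace $B$ by
$(B_s)^{ef}$. A replacement does not alter the other balls, and the graph
outside all the balls has genus $g$. Applying Lemma~\ref{L:replace} to one ball
after another, we obtain a $k$-planarization of $G$. Different choices make
different pairs of edges cross. Thus $m(G)\ge\prod_{s\in Y}m(s)$.

Now let $Y=X$. We may assume that every $w(s)$ is positive. Then $G=H_X$ is
defined. It contains the $k$ nonplanar graphs $B_s$ and the graph $G_0$ of genus
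$g$ outside the balls, all disjoint. Its genus is therefore at least $g+k$, and
one handle for each crossing gives equality.

Let $(H',X')$ be any $j$-planarization of $G$ with $j\le k$. At most $2k$ of its
trails pass through extra vertices. Deleting at most $2k$ vertices from $G_0$
therefore leaves a subgraph of $H'$, and this subgraph has genus $g$. For
$s\in X$, the union $H'(s)$ of the trails of the edges of $B_s$ is disjoint from
that subgraph, so $H'(s)$ is planar. Since $B_s$ is nonplanar, both passages
through some extra vertex must belong to trails of $B_s$.

This gives a different extra vertex for each $s$. Hence $j=k$, and $H'(s)$ has
exactly one extra vertex. As $H'$ is simple, its two passages belong to
nonadjacent edges $e,f$, and $H'(s)=(B_s)^{ef}$. So $G$ has crossing number $k$,
and a $k$-planarization is determined by one of $m(s)$ pairs for each $s$. Thus
$m(G)\le\prod_{s\in X}m(s)$.
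\qed

\section{Two Probabilistic Lemmas}\label{S:tools}

We generate graphs from lists of independent pieces, as in the Boltzmann
sampling arguments of \cite{Fusy,PS}.

\begin{defn}[Rare and Concentrated]
Consider a class of objects $A$, each with a size $|A|$ and a nonnegative
weight, the total weight being finite.
\begin{itemize}
\item A property is {\em rare} if the objects of size $n$ that have it have
total weight $O(e^{-cn})$ for some $c>0$.
\item We write $F\approx F'$ if, for every $\eps>0$, it is rare that
$|F-F'|>\eps n$, where $n$ is the size.
\item A function $F$ with $F(A)=O(|A|+1)$ is {\em concentrated} if
$F\approx\mu n$ for some constant $\mu$.
\end{itemize}
\end{defn}

Linear combinations of concentrated functions are concentrated. If the size has
an exponential tail, every $F(A)=O(|A|+1)$ is concentrated with $\mu=0$.

\begin{lemma}[Sums]\label{L:sums}
Let $A_1,A_2,\ldots$ be independent, with probabilities proportional to the
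weights. Suppose that $|A_1|\ge1$, $\E|A_1|<\infty$, and $F$ is concentrated
with constant $\mu$. Put $\nu=\E(F(A_1)-\mu|A_1|)$ and
$\sigma_m=\sum_{i\le m}|A_i|$. For all $K,\eps>0$ there is a $c>0$ such that,
with probability $1-O(e^{-cn})$, every $m$ with $\sigma_m\le Kn$ satisfies
$$
\Bigl|\sum_{i\le m}F(A_i)-\mu\sigma_m-\nu m\Bigr|\le\eps n.
$$
\end{lemma}

\proof
Let $\delta=\eps/(K+1)$, fix a sign, and put
$Z_i=\pm(F(A_i)-\mu|A_i|-\nu)-\delta|A_i|$. Then $\E Z_i<0$. We have
$Z_i\le|\nu|$ except on a rare set of objects, and there $Z_i=O(|A_i|)$. So
$\E e^{\theta Z_i}$ is finite for small $\theta>0$, and hence at most $1$ for
some $\theta>0$. By the maximal inequality for the supermartingale
$\exp(\theta\sum_{i\le m}Z_i)$, the probability that some partial sum exceeds
$\delta n$ is at most $e^{-\theta\delta n}$. Use both signs.
\qed

\begin{defn}[Schemes]
A {\em piece} is a graph with one or two {\em poles} and some {\em slots}. A
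slot is a vertex, or a pair of vertices, at which another piece is to be
attached by its poles. A {\em scheme} has a law for {\em light} pieces and a law
for {\em heavy} pieces. Starting from a light piece, we fill each slot of a
light piece with an independent heavy piece, and each slot of a heavy piece with
an independent light piece. We require the following.
\begin{itemize}
\item[(a)] The slots of a heavy piece are either all its non-pole vertices or
all its edges. In the second case each edge is replaced by the content of its
slot, which is a connected graph whose law is symmetric in the poles. The size
of a heavy piece is its number of slots.
\item[(b)] The size of a light piece is its total number of vertices, edges and
slots. It has an exponential tail, and there is a slot with positive
probability.
\item[(c)] The process stops almost surely. The size $n$ of the result is its
number of non-pole vertices, and the pieces used have total size $O(n+1)$.
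\end{itemize}
\end{defn}

\begin{lemma}[Substitution]\label{L:subst}
If the number of vertices and every $\#_J$ are concentrated on the heavy pieces
of a scheme, then every $\#_J$ is concentrated on its results.
\end{lemma}

\proof
Let $A_1,A_2,\ldots$ be the pieces in the order in which they are drawn. A piece
{\em owns} its non-pole vertices. Let $Y_i$ count the occurrences of $J$ in the
result that contain a vertex owned by $A_i$ and use only vertices owned by $A_i$
and its descendants. Occurrences are connected, so each one that avoids the
poles of the result is counted exactly once. Thus $\#_J=\sum_iY_i+O(1)$. The
conditional mean of $Y_i$ given $A_1,\ldots,A_i$ is a function $y(A_i)$ of $A_i$
alone.

\step{A martingale.} Consider
$$
M_j=\sum_{i\le j}\bigl(\E(Y_i\mid A_1,\ldots,A_j)-y(A_i)\bigr).
$$
The term $i=j$ vanishes, so this is a martingale. An occurrence counted by $Y_i$
with $i<j$ is unaffected by the content of the slot filled at step $j$, unless
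it contains a pole of that slot. Hence the increments are at most $2K_J$. By (c)
and Azuma's inequality, $\#_J\approx\sum_iy(A_i)$.

\step{The function $y$.} On light pieces $y(A)\le K_J|A|$. Let $A$ be heavy. By
(a), an occurrence counted by $y(A)$ meets $A$ in a connected set of at most
$|J|$ vertices, and their degrees in $A$ do not exceed their degrees in the
result. The expected number of occurrences that meet $A$ in a given set of
non-pole vertices depends only on the subgraph it induces and on its degrees in
$A$. So $y(A)$ is, up to $O(1)$, a finite linear combination of pattern counts
$\#_{J'}(A)$. It is therefore concentrated.

\step{Summing over the pieces.} Since the process stops, a heavy piece has
finite mean size. Suppose that $n_1$ light and $n_2$ heavy pieces are used.
They are initial segments of two lists of independent pieces, and the heavy ones
have total size $n_1-1$. Lemma~\ref{L:sums} for the light list gives
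$n_2\approx an_1$, where $a$ is the mean number of slots of a light piece.
Applying the lemma to both lists now gives constants $b,b'$ with
$$
\sum_iy(A_i)\approx b'n_1,\qquad n\approx bn_1,
$$
the second because $n$ is the total number of owned vertices. If $b\ne0$, then
$\#_J\approx(b'/b)n$. If $b=0$, then every property of results is rare and there
is nothing to prove.
\qed

\section{Patterns in 3-Connected Graphs}\label{S:cores}

A {\em network} is a graph with two unlabelled, ordered poles that is
2-connected and planar, or a single edge, once the poles are made adjacent. We
take the following from \cite{BGW,GN}. There is a number $t\doteq0.62637$ for
which the numbers
$$
x=\frac{(1+3t)(1-t)^3}{16t^3}\doteq0.03819,\qquad
z=\frac{3t^2}{(1-t)(1+3t)}\doteq1.0942
$$
have these meanings. The exponential generating function of vertex-rooted
connected planar graphs has value $x$ at $\rho$, and that of networks has value
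$z$ at $x$.

A {\em core} is a network obtained by deleting the edge between the poles from a
3-connected planar graph. If it has $j$ labelled vertices and $e$ edges, its
weight is $x^jz^e/j!$ and its size is $e$.

\begin{lemma}[Cores]\label{L:cores}
The number of vertices and every $\#_J$ are concentrated on cores.
\end{lemma}

\proof
By Whitney's theorem we may work instead with rooted 3-connected planar maps
$M$, since restoring the deleted edge changes $\#_J$ by $O(1)$. We use the
closure bijection of Fusy, Poulalhon and Schaeffer~\cite{FPS}. Its locality was
studied by Addario-Berry~\cite{AB} for the uniform measure.

\step{Binary trees.} The facts needed from \cite{FPS} are these. Deleting the
root edge from the angular quadrangulation of $M$ gives a dissection of a
hexagon. This dissection is the closure of a unique bicoloured plane tree $T$
whose nodes have degree three, counting {\em stems} (edges leading to leaves).
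Only boundedly many maps give the same tree. If $M$ has $n+4$ edges then $T$ has
$n$ nodes, and the black nodes are all but three of the vertices of $M$. The
black diagonals of distinct quadrangles are distinct edges of $M$.

The closure begins with {\em local closures}, whose order is immaterial. If, in
the walk around the outer face, a stem is immediately followed by three sides of
entire edges, then the stem is completed to an entire edge that closes a
quadrangle.

Give black nodes weight $xz$ and white nodes weight $z$. By Euler's formula, the
weight of $M$ is a constant times that of $T$. Root $T$ at a stem, so that each
node has a first and a second {\em position}, in the order of the walk, each
holding a stem or a child. It suffices to show that the exceptional trees are
rare. The total weights $u_\bullet,u_\circ$ of trees with black and white top
node are the least solution of
$$
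u_\bullet=xz(1+u_\circ)^2,\qquad u_\circ=z(1+u_\bullet)^2.
$$
They are finite, because $1/(3t)$ and $(1+3t)/(3(1-t))$ form a solution.

\step{Subtree counts.} After normalization the weights describe a branching
process. A position of a black node holds a child with probability
$u_\circ/(1+u_\circ)$, and symmetrically for white nodes. Let $T_a$ be the
subtree formed by a node $a$ and its descendants. For a tree $\tau$, let
$N_\tau$ be the number of $a$ with $T_a=\tau$, and let $p(\tau)$ be the
probability of $\tau$ given the colour of its top node.

Reveal the nodes one at a time, parents first. Sum
$\Pr(T_a=\tau\mid\mbox{revealed nodes})-p(\tau)$ over the revealed nodes $a$ of
that colour. This is a martingale with increments at most $|\tau|$, since a node
affects only its own term and those of its $|\tau|-1$ nearest ancestors. By
Azuma's inequality, $N_\tau\approx p(\tau)n_\bullet$ or
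$N_\tau\approx p(\tau)n_\circ$, where $n_\bullet$ and $n_\circ$ count the black
and white nodes. In the same way
$n_\circ\approx2u_\circ n_\bullet/(1+u_\circ)$. As $n_\bullet+n_\circ=n$, the
number of vertices of $M$ is concentrated, and
\begin{equation}\label{fringe}
N_\tau\approx\pi(\tau)n,\qquad\sum_\tau\pi(\tau)=1.
\end{equation}
Moreover $\pi(\tau)$ is unchanged when the two positions of a node of $\tau$ are
exchanged.

Call a subtree {\em small} if it has at most $L$ nodes, and let $n_L$ count the
nodes whose subtree is not small. By (\ref{fringe}), $n_L\approx r_Ln$ with
$r_L\to0$ as $L\to\infty$.

\step{Closing the stems.} Write $\ms$ for a stem and $\me$ for a side of an
entire edge. The walk around $\tau$ reads $W(\tau)=W_1W_2$, where $W_i=\ms$ if
the $i$th position holds a stem, and $W_i=\me\,W(\tau_i)\,\me$ if it holds the
subtree $\tau_i$. A local closure replaces $\ms\me\me\me$ by $\me$.

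Give $\ms$ the value $2$ and $\me$ the value $-1$. By induction each $W_i$ has
value $2$. If the running sum started at a stem reaches $-1$ within $W(\tau)$,
then that stem is closed by local closures inside $\tau$. Indeed, by induction
on length, the stems read before the first such time are closed first, and
$\me\me\me$ remains.

Go up $h$ steps from a stem, recording $+1$ for each first position and $-1$ for
each second position. Call the resulting sequence the {\em address} of the stem.
For $j<h$, the running sum just after leaving the $j$th ancestor is $2$ plus the
$j$th partial sum of the address. So the stem is closed inside the subtree of
its $h$th ancestor if one of these partial sums is $-3$. The fraction $q_h$ of
addresses for which this fails tends to $0$, by recurrence of the simple random
walk.

Consider the stems whose $h$th ancestor has a small subtree. By (\ref{fringe})
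and the symmetry of $\pi$, all $2^h$ addresses have the same limiting density
among them. At most $2^h(n_L+1)$ stems are not of this kind. Given $\eps>0$,
choose $h$ with $q_h<\eps$ and then $L$ with $2^hr_L<\eps$. Except rarely,
$n_L\le\eps n$ and all but $2\eps n$ of the $n+1$ non-root stems are closed
inside small subtrees.

\step{Patterns.} Let $M(\tau)$ be the graph on the black nodes of $\tau$ whose
edges are the black diagonals of the quadrangles closed inside $\tau$. The
disjoint union of the $M(\tau)$ over the maximal small subtrees of $T$ is a
subgraph of $M$. Except rarely, it lacks only $O(\eps n)$ vertices and edges.
Hence $\#_J(M)$ differs from $\sum\#_J(M(\tau))$ by $O(\eps n)$, where the
implied constant depends only on $J$.

The number of maximal small subtrees equal to $\tau$ is $N_\tau$ minus the
number of copies of $\tau$ whose parent has a small subtree. This is a finite
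linear combination of subtree counts. By (\ref{fringe}) there is a
$\mu_\eps\in[0,K_J]$ such that $\#_J(M)=(\mu_\eps+O(\eps))n$ except rarely. If
$\mu$ is a limit point of $\mu_\eps$ as $\eps\to0$, then $\#_J(M)\approx\mu n$.
\qed

\section{From 3-Connected Graphs to All Graphs}\label{S:all}

We prove Theorem~\ref{T:conc} with the decompositions used in \cite{BGW,GN}.

\step{Networks.} Give a network with $j$ labelled vertices weight $x^j/j!$.
Every network arises uniquely from a series-parallel skeleton made of edges and
slots, by placing a core in each slot and replacing each edge of each core by a
network. Let $\kappa$ be the total weight of the cores. Take the skeletons as
light pieces, weighting a slot by $\kappa$, and the cores as heavy pieces. The
result is a network with probability proportional to its weight.

Conditions (a) and (c) of a scheme are clear, since a core with $j$ non-pole
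vertices has at most $3j$ edges. For (b), let $\phi(\xi)$ be the total weight of
the skeletons when each non-pole vertex, edge and slot has an additional factor
$\xi$. The network equation of \cite{BGW} gives $\phi(1)=z$ and
$$
\phi=(1+\xi)\exp\Bigl(\frac{x\xi\phi^2}{1+x\xi\phi}+\kappa\xi\Bigr)-1.
$$
At $\xi=1$ the derivative of the right side with respect to $\phi$ is
$$
\frac{(1+z)\,xz(2+xz)}{(1+xz)^2}\doteq0.165<1.
$$
So $\phi$ is analytic at $1$. By Pringsheim's theorem it converges beyond $1$,
which gives the exponential tail. Lemmas~\ref{L:subst} and~\ref{L:cores} show
that every $\#_J$ is concentrated on networks.

\step{Connected graphs.} Consider planar blocks, including the single edge, with
one pole and $j$ labelled vertices, weighted by $x^j/j!$. Making the least
neighbour of the pole a second pole turns a block into a network, and the map is
at most $j$-to-one. So every $\#_J$ is concentrated on blocks.

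Take blocks as heavy pieces. A light piece is a single pole with a Poisson
number of slots, whose mean is the total weight of the blocks. This is a scheme,
and its result is a connected planar graph with one pole and weight $\rho^j/j!$.
By Lemma~\ref{L:subst}, every $\#_J$ is concentrated on these graphs. It is then
also concentrated on unrooted connected planar graphs.

\step{All planar graphs.} With weights $\rho^n/n!$, a planar graph consists of a
Poisson number of independent components, each of finite mean size. It is rare
to have more than $\eps n$ components. So Lemma~\ref{L:sums} gives
$\#_J\approx\mu_Jn$. By (\ref{Gg}), the planar graphs on $n$ vertices have total
weight of order $n^{-7/2}$. This proves Theorem~\ref{T:conc}.

\begin{lemma}[Surfaces]\label{L:surf}
Fix $g>0$, an integer $b$, a pattern $J$ and $\eps>0$. Almost every graph $H$ on
$n$ vertices that embeds in $S_g$ has these properties.
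\begin{itemize}
\item[(i)] Deleting any $b$ or fewer vertices leaves a graph of genus $g$.
\item[(ii)] $|\#_J(H)-\mu_Jn|\le\eps n$.
\end{itemize}
\end{lemma}

\proof
Almost every such $H$ has an embedding in $S_g$ with face-width greater than any
given constant \cite[Sec.~5]{CFGMN}; see also~\cite{BG}. Deleting a vertex
lowers the face-width by at most one, and a graph embedded in $S_g$ with
sufficiently large face-width has genus $g$ \cite{RV,MT}. This gives (i).

Almost every $H$ has maximum degree $O(\log n)$ \cite{MR}, and every $H$ becomes
planar when some $O(\sqrt n)$ vertices are deleted \cite{DV}. So almost every
$H$ becomes planar when some $O(\sqrt n\log n)$ edges are deleted. This changes
$\#_J$ by $o(n)$, and each planar graph is obtained from at most $e^{o(n)}$
graphs. Now (ii) follows from Theorem~\ref{T:conc} and $G_g(n)\ge G_0(n)$.
\qed

\section{Cycles in the Infinite Planar Graph}\label{S:U}

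\begin{lemma}[Surrounding Cycles]\label{L:cycles}
Almost surely, for every finite connected set $A\ni o$ there is a cycle $C$ of
$U$, disjoint from $A$, such that $A$ lies in a finite component of $U-V(C)$.
Moreover $U-V(C)$ has exactly one infinite component.
\end{lemma}

\proof
Choose an embedding for each finite planar graph. Along a subsequence, the
uniformly rooted random planar graph converges locally together with its
rotation system. This equips $U$ with a rotation system in which every finite
connected subgraph is a planar map. Being a local limit, $U$ is unimodular, so
a property that holds almost surely at $o$ holds almost surely at every vertex
\cite[Lemma~2.3]{AL}.

\step{All faces are finite.} Two vertices on a common face of a finite planar
graph are adjacent, or can be joined without destroying planarity. As in
\cite{GM}, the pairs consisting of a planar graph and an addable edge are in
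bijection with the pairs consisting of a planar graph and one of its edges.
There are at most $3nG_0(n)$ of these. Hence on average at most $12$ other
vertices share a face with the root. In the limit, every facial walk through $o$
visits finitely many vertices and so is finite.

\step{No cycle has two infinite sides.} We cut along a short cycle and bound the
count by a product, a method used for face-width in \cite{BGR,BG,CFGMN}. Fix
$\ell$ and $\Delta$. Let $a_j$ count the planar graphs on $j$ vertices with a
marked, rooted, directed $\ell$-cycle whose vertices have degree at most
$\Delta$. By (\ref{Gg}),
$$
a_j/j!\le j\Delta^\ell G_0(j)/j!=O(j^{-5/2}\gamma^j).
$$
If the cycle has at least $L$ vertices on each side, cutting along it gives two
such marked graphs, each with at least $L$ vertices, and they determine the
original. So the number of these marked graphs on $n$ vertices is at most
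$$
n!\sum_{\substack{i+j=n+\ell\\ i,j\ge L}}\frac{a_i}{i!}\,\frac{a_j}{j!}
=O\bigl(L^{-3/2}\,nG_0(n)\bigr).
$$
The root thus lies on such a cycle with probability $O(L^{-3/2})$. Let
$n\to\infty$, then $L\to\infty$, and take the union over $\ell$ and $\Delta$.

\step{Finding $C$.} The facial walks that meet $A$ form a finite connected
planar map $Q$. Call its other faces {\em holes}. Every corner at a vertex of
$A$ lies in one of the chosen faces, so no hole is incident with $A$.

The boundary of a hole is a connected plane graph all of whose edges are
incident with the hole. Each other face of this boundary graph is therefore
bounded by a cycle. The chosen open faces, together with $A$ and the open edges
at $A$, form a connected set that avoids the boundary and whose closure contains
$Q$. This set lies in one of those other faces. It follows that the boundary of
the hole is a single cycle, disjoint from $A$, with $A$ on the side opposite the
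hole.

Some hole contains infinitely many vertices of $U$. Its boundary $C$ has only
finitely many vertices on the side of $A$, as required.

Finally, apply this to a finite connected set containing $A$ and $C$, obtaining
a cycle $C'$. Every infinite component of $U-V(C)$ is adjacent to $C$, so it
must meet $C'$. Since $C'$ is connected and disjoint from $C$, there is only one
infinite component.
\qed

Call an infinite graph planar if all its finite subgraphs are. For a site $s$ at
$o$, put $w_\infty(s)=0$ unless $U_s$ is simple and nonplanar. In that case let
$1/w_\infty(s)$ be the number of pairs $\{e,f\}$ for which $(U_s)^{ef}$ is
planar. This number is positive, and it is finite because such pairs lie in any
given Kuratowski subgraph. Define
\begin{equation}\label{lambda}
\mu=\E\sum_{s\text{ at }o}w_\infty(s),\qquad\lambda=\gamma\mu.
\end{equation}

\begin{lemma}\label{L:clean}
Almost surely, for all large $R$, the root $o$ is clean and $w(s)=w_\infty(s)$
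for every site $s$ at $o$.
\end{lemma}

\proof
Let $A$ be a finite connected set containing $o$, its neighbours, and the
vertices of a Kuratowski subgraph of each nonplanar lift $U_s$ at $o$. Take $C$
from Lemma~\ref{L:cycles}. Let $I$ be the union of the finite components of
$U-V(C)$, and let $O$ be the part of the infinite component that lies in the
$R$-ball.

For large $R$, the set $I$, the cycle $C$ and the neighbours of $C$ are within
distance $R-1$ of $o$, and the neighbours of $C$ in $O$ are joined to one
another inside $O$. Each vertex of $O$ reaches one of these neighbours inside
$O$, along a shortest path to $o$. So $O$ is connected, and the conditions of
Definition~\ref{D:clean} hold.

Only finitely many pairs $\{e,f\}$ need be considered. For each of them,
$(U_s)^{ef}$ is planar if and only if $(B_s)^{ef}$ is planar for all large $R$,
and nonplanarity persists as $R$ grows. Hence $w(s)=w_\infty(s)$ for large $R$.
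\qed

\section{Proof of Theorems~\ref{T:fixed} and~\ref{T:grow}}\label{S:proof}

We treat two cases together: $g=0$ with $1\le k\le\delta n$, and $g>0$ with
$k\ge1$ fixed. Let $N=n+k$ and fix $\eta\in(0,1)$.

Call a vertex {\em good} if it is clean and all vertices of its $R$-ball have
degree at most $\Delta$. Call a site good if its vertex is. By
Lemma~\ref{L:clean} we can choose $R$ and $\Delta$ so that $o$ is good with
probability greater than $1-\eta$, and the expected total weight $w$ of the good
sites at $o$ differs from $\mu$ by less than $\eta$. There are finitely many
types of good ball.

Let $B^+(v)$ be the vertex set of the ball of $v$ if $v$ is good, and $\{v\}$
otherwise. There is a constant $K_1$ that bounds both $|B^+(v)|$ and the number
of these sets containing any one vertex. Call $u$ and $v$ {\em near} if $B^+(u)$
meets $B^+(v)$. Each vertex is near at most $K=K_1^2$ vertices, itself included.
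A site of $X$ is {\em free} if it is good and its vertex is near no other extra
vertex.

Let $W(H)$ be the total weight of the good sites of $H$. Call $H$ {\em typical}
if
\begin{itemize}
\item at most $\eta N$ of its vertices are not good;
\item $|W(H)-\mu N|\le\eta N$;
\item deleting any $k(K_1+2)$ or fewer vertices leaves a graph of genus $g$.
\end{itemize}
For typical $H$, Lemma~\ref{L:product} applies with $Y$ the set of free sites.

\step{Atypical graphs.} Each $H$ has at most $(3N)^k/k!$ sets $X$, and
$c(H,X)\le1$. If $g>0$, Lemma~\ref{L:surf} shows that the fraction of atypical
graphs is $o(1)$. If $g=0$, Theorem~\ref{T:conc} shows that it is at most
$e^{-cN}$, and we take $\delta\log(3/\eta)<c/2$. In both cases the atypical
graphs contribute
$$
o(1)\,G_g(N)(\eta N)^k/k!
$$
to the double sum in (\ref{count}).

\step{Upper bound.} Let $H$ be typical. Put $\hat w(s)=w(s)+\eta$ for good sites
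and $\hat w(s)=1$ for the others. Then $\eta\le\hat w\le2$ and
$\sum_s\hat w(s)\le(\mu+7\eta)N$.

List the sites of $X$ in some order, and call a site {\em late} if its vertex is
near that of an earlier site. A good site that is not free is late or is near a
late site. So if $j$ sites are late, at most $(K+1)j$ good sites are not free,
and Lemma~\ref{L:product} gives
$$
c(H,X)\le\eta^{-(K+1)j}\prod_{s\in X}\hat w(s).
$$
Sum over the ordered lists, choosing one site at a time. At each step at most
$3Kk$ choices are late. Hence, for small $\delta$ and large $n$,
$$
\sum_Xc(H,X)\le\frac1{k!}\Bigl((\mu+7\eta)N+6Kk\,\eta^{-K-1}\Bigr)^k
\le\frac{((\mu+8\eta)N)^k}{k!}.
$$

\step{Lower bound.} Suppose that $\mu>2\eta$ and $H$ is typical. Keep only the
sets $X$ whose sites are all free. For them Lemma~\ref{L:product} holds with
equality. When the sites are chosen one at a time, each step excludes sites of
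total weight at most $3Kk$. For small $\delta$ and large $n$,
$$
\sum_Xc(H,X)\ge\frac{(W(H)-3Kk)^k}{k!}\ge\frac{((\mu-2\eta)N)^k}{k!}.
$$

\step{Conclusion.} By (\ref{Gg}), uniformly in $k$,
$$
\frac{n!}{N!}\,G_g(N)=(1+o(1))\,\gamma^k(N/n)^{5g/2-7/2}G_g(n).
$$
Substituting in (\ref{count}), we obtain
\begin{equation}\label{final}
(1-o(1))(\mu-2\eta)^k\le
\frac{k!\,\Cr_g(n,k)}{(\gamma N)^k(N/n)^{5g/2-7/2}G_g(n)}
\le(1+o(1))(\mu+8\eta)^k,
\end{equation}
where the lower bound assumes $\mu>2\eta$.

To see that $\mu>0$, choose four labels, a planar graph on the other $n-4$, and
a vertex of that graph. Make these five vertices into a $K_5$. The result has
plane crossing number one. It arises at most five times, since the $K_5$ is its
only nonplanar block. Thus
$$
\Cr_0(n,1)\ge\frac15\binom n4(n-4)G_0(n-4)\sim\frac{\rho^4}{120}\,nG_0(n).
$$
The upper bound in (\ref{final}) holds for every $\eta$, so
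$\lambda\ge\rho^4/120>0$.

Since $1\le N/n\le1+\delta$, Theorem~\ref{T:grow} follows from (\ref{final}) by
taking first $\eta$ and then $\delta$ small. For fixed $g$ and $k$, letting
$n\to\infty$ and then $\eta\to0$ gives the formula in Theorem~\ref{T:fixed}. By
Lemma~\ref{L:product}, every graph that contributes to the lower bound has genus
$g+k$. These graphs form a fraction $1-O(\eta)$ of the total, which proves the
last assertion of Theorem~\ref{T:fixed} for $k\ge1$. For $k=0$ the theorem is
immediate from (\ref{Gg}).
\qed

\section{Remarks on the Constant and the Range}\label{S:rem}

In a plane drawing, two of the three sites at a vertex of degree four can be
lifted without creating a crossing. So at most one site at $o$ has positive
weight, and $\mu$ is at most the limiting proportion $d_4\doteq0.18677$ of
vertices of degree four~\cite{DGN}. This gives $\lambda<5.09$. The following
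matters are not settled here.
\begin{itemize}
\item Formula (\ref{lambda}) determines $\lambda$, but we do not have a closed
form for it. The description of crossing pairs in \cite{SARL} may help in
finding one.
\item When $k$ grows with $n$ and $k=o(n)$, Theorem~\ref{T:grow} determines
$\Cr_0(n,k)$ only within a factor $e^{o(k)}$. We expect the formula of
Theorem~\ref{T:fixed} to hold as an asymptotic equality for $k=o(\sqrt n)$.
\item We expect Theorem~\ref{T:grow} to hold on every fixed surface, and the
formula $(\lambda n)^k/k!$ for the ratio to hold on nonorientable surfaces with
the same $\lambda$.
\end{itemize}

\end{document}
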